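\documentclass[paper=a4,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\Kos}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Plethysms and transversals beyond two rows}
\author{Claude}
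\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Foulkes--Howe map $\Sym^b(\Sym^aV)\to\Sym^a(\Sym^bV)$, the linear map
obtained by summing over transversal partitions. Call depth of a partition the number of
boxes below its second row. We prove that, for all $a$, $b$ and $V$, the map has maximal
rank on every isotypic component of depth at most $|a-b|+2$. This extends Hermite
reciprocity, which is the case of depth zero, and it proves Foulkes' inequality for these
components. In depth two we identify the cokernel with a Koszul module, and the maximal
rank statement turns out to be equivalent to the vanishing from which Aprodu, Farkas,
Papadima, Raicu and Weyman deduced Green's conjecture for general curves.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Plethysm is the operation on symmetric functions that records composition of polynomial
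functors. It is far from commutative, and Foulkes \cite{Foulkes} proposed in 1950 a way to
measure this in the simplest case. Let us recall his conjecture. Write $h_a[h_b]$ for the
character of $\Sym^a(\Sym^bV)$ and $s_\lambda$ for that of the Schur functor
$\Sch_\lambda V$. The conjecture says that for $a\le b$ and every partition $\lambda$ of $ab$,
\[
\langle s_\lambda,h_a[h_b]\rangle\le\langle s_\lambda,h_b[h_a]\rangle. \tag{F}
\]

Nava and Rota \cite{NavaRota} explained plethysm in terms of transversals of set partitions.
Cebrian \cite{Cebrian} showed that this explanation comes from a general construction on
operads, in which composition is encoded by pullback squares of surjections. These models
describe the substitution law itself, and do not address Schur multiplicities. The same
squares, however, provide the natural tool for comparing the two sides of (F). A pullback
square over a point arranges a set in a grid, and summing over all grids with given columns
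produces a linear map
\[
\varphi_{a,b}\colon\Sym^b(\Sym^aV)\longrightarrow\Sym^a(\Sym^bV),
\]
the \emph{Foulkes--Howe map}. Inequality (F) holds for $\lambda$ as soon as $\Sch_\lambda V$
does not occur in its cokernel.

Hadamard \cite{Hadamard} related this map to the equations satisfied by products of linear
forms, and Howe \cite{Howe} asked whether it always has maximal rank. M\"uller and
Neunh\"offer \cite{MN} found that it does not for $a=b=5$. McKay \cite{McKay} proved that
surjectivity propagates from $b\ge a$ to $b+1$, and Cheung, Ikenmeyer and Mkrtchyan
\cite{CIM} used this to settle (F) for $a=5$. Brion \cite{Brion} showed that $\varphi_{a,b}$
is surjective for $b$ large. Two recent preprints \cite{OpenAI1,OpenAI2} prove that
$b\ge a(a-1)$ is enough in every dimension, and establish (F) for $a=6$. For arbitrary
$a$ and $b$, the following two situations are well understood.

\begin{example*}
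If $\lambda$ has at most two rows we may take $\dim V=2$. Every binary form is a product of
linear forms, and $\varphi_{a,b}$ is an isomorphism. This is Hermite reciprocity.
\end{example*}

\begin{example*}
If $\lambda$ has at most $\min(a,b)$ boxes below its \emph{first} row, the two sides of (F)
have reached their common stable value; see Manivel \cite{Manivel} and Bowman and Paget
\cite{BP}.
\end{example*}

The present work puts a range of linear size around the first example. The two top rows are
left arbitrary, and only the rest of the diagram is restricted. Define
\[
\dep(\lambda)=\lambda_3+\lambda_4+\cdots .
\]

\begin{theorem*}
For all $a,b\ge1$ and every finite-dimensional complex vector space $V$, each constituent
$\Sch_\lambda V$ of the cokernel of $\varphi_{a,b}$ satisfies
$\dep(\lambda)\ge\max(2,\,b-a+3)$.
\end{theorem*}

Thus (F) holds when $b\ge\max(a,\,a+\dep(\lambda)-2)$, and Howe's question has a positive
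answer up to depth $|a-b|+2$. If $\lambda_3$ is bounded, then the quadratic threshold of
\cite{OpenAI1} is replaced by a linear one, with no condition on the number of rows. The
bound of the theorem is attained whenever $2\le b<a$. We should also say what is not
achieved. We do not prove Foulkes' conjecture, and we do not lower the threshold $a(a-1)$ for
all $\lambda$ simultaneously.

Let us describe the argument. The dual of the cokernel is the space of degree $a$ polynomials
that vanish on all products $z_1\cdots z_b$ of linear forms. Given such an equation, we ask
whether its differential vanishes in the directions $w^2z_3\cdots z_b$, which are not tangent
to the variety of products. For factors lying in a common plane, these directions satisfy
partial fraction identities, and we observe that those are the defining relations of a Koszul
module. The vanishing theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}
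then gives a positive answer as soon as $a$ of the factors are coplanar. The remaining factors
are left untouched, as in McKay's theorem. An equation of small depth cannot detect that
fewer than $a$ factors are coplanar, so for it the answer is always positive. This gives the
equations of smallest depth one symmetry beyond those coming from $\GL(V)$, and a commutator
computation shows that the extra symmetry forces them to vanish. Other connections between
$\varphi_{a,b}$, Hermite reciprocity and homological algebra are studied by Raicu, Sam and
Weyman \cite{RSW}.

In Section \ref{sec:prelim} we set up the map and its equations. Section \ref{sec:koszul}
recalls Koszul modules and relates them to the cokernel, and Section \ref{sec:small} treats
the equations of small depth. The main results are stated and proved in Section
\ref{sec:main}. In Section \ref{sec:transversals} we return to set partitions and deduce the
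maximal rank statement.

\subsection*{List of notations}

\begin{tabular}{rl}
$S^b$ & the space $\Sym^bV$ of forms of degree $b$\\
$R_b$ & the space $\Sym^a(S^b)$, realized by symmetric tensors (\ref{ss:map})\\
$[P]$, $[G;P]$ & the tensor $P^{\otimes a}$ and its derivative along $G$ (\ref{ss:map})\\
$A_b$ & image of $\varphi_{a,b}$ (\ref{ss:map})\\
$I$, $I^{(d)}$ & equations of degree $a$, and those of depth $d$ (\ref{ss:eq}, \ref{ss:depth})\\
$g_s$ & the map fixing a plane $L$ and scaling a complement $W$ (\ref{ss:depth})\\
$\Kos(U,K)$ & Koszul module (\ref{ss:van})\\
$\Kos^{a}$ & the Koszul module attached to binary forms of degree $a$ (\ref{ss:van})\\
$\partial_X$ & derivative along the linear vector field $X$ (\ref{ss:lie})
\end{tabular}

\section{Plethysms and products of linear forms}\label{sec:prelim}

We work over $\C$. The map $\varphi_{a,b}$ is an isomorphism if $a=1$ or $b=1$, or if
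$\dim V\le1$. We therefore assume that $a,b\ge2$ and $n=\dim V\ge2$. The elements of
$S^b=\Sym^bV$ are called forms, and their product is written by juxtaposition.

\subsection{The Foulkes--Howe map}\label{ss:map}

Fix $a$ and let
\[
R_b=\big((S^b)^{\otimes a}\big)^{\mathfrak S_a}\cong\Sym^a(\Sym^bV).
\]
Multiplying forms in each tensor factor makes $R=\bigoplus_bR_b$ a commutative graded ring,
whose product we denote by $*$. For $P,G\in S^b$ put
\[
[P]=P^{\otimes a},\qquad [G;P]=\frac{d}{d\eps}\Big|_{\eps=0}[P+\eps G].
\]
The tensors $[P]$ span $R_b$, the tensor $[G;P]$ is linear in $G$, and
\begin{equation}\label{eq:product}
[P]*[Q]=[PQ],\qquad [G;P]*[Q]=[GQ;PQ].
\end{equation}

\begin{definition}
The \emph{Foulkes--Howe map} is the multiplication map
$\varphi_{a,b}\colon\Sym^b(R_1)\to R_b$. Its image is denoted $A_b$.
\end{definition}

Hence $A=\bigoplus_bA_b$ is the subring generated by $R_1\cong\Sym^aV$. The space $A_b$ is
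spanned by the tensors $[z_1\cdots z_b]$ with $z_1,\dots,z_b\in V$.

\subsection{Equations}\label{ss:eq}

A linear functional $T$ on $R_b$ is the same thing as a homogeneous polynomial of degree $a$
on $S^b$, through $T(P)=\langle T,[P]\rangle$. Its differential is
$dT_P(G)=\langle T,[G;P]\rangle$. The annihilator of $A_b$ is thus
\[
I=\{T : T(z_1\cdots z_b)=0\text{ for all }z_1,\dots,z_b\in V\}\cong(\coker\varphi_{a,b})^*.
\]
We call the elements of $I$ \emph{equations}. If $T$ is an equation and $P=z_1\cdots z_b$,
then differentiating in $z_j$ gives
\begin{equation}\label{eq:tangent}
dT_P(v\,P/z_j)=0\qquad\text{for all }v\in V.
\end{equation}
Here and below, $P/z_j$ is the product with the factor $z_j$ omitted.

\subsection{Depth}\label{ss:depth}

Choose a basis $e_1,\dots,e_n$ of $V$. Let $L$ be the span of $e_1,e_2$ and let $W$ be the span
of $e_3,\dots,e_n$. For $s\in\C$, let $g_s$ be the endomorphism of $V$ that is the identity on
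$L$ and multiplication by $s$ on $W$. It acts on forms as an algebra endomorphism.

\begin{definition}
A polynomial $T$ on $S^b$ has \emph{depth} $d$ if $T(g_sP)=s^dT(P)$ for all $s$ and $P$. The
space of equations of depth $d$ is denoted $I^{(d)}$.
\end{definition}

Since $I$ is stable under $\GL(V)$, it is the direct sum of the spaces $I^{(d)}$, $d\ge0$.
Write a form as $P=\sum_\alpha P_\alpha e^\alpha$, where $e^\alpha$ runs through the monomials
of degree $b$. The coordinate $P_\alpha$ has depth $d(\alpha)=\alpha_3+\dots+\alpha_n$.

\begin{remark}\label{rk:weight}
If $\Sch_\lambda V$ occurs in $\coker\varphi_{a,b}$, then the cokernel has a vector of weight
$\lambda$. Consequently $I^{(d)}\ne0$ for $d=\dep(\lambda)$.
\end{remark}

\section{Koszul modules}\label{sec:koszul}

\subsection{The vanishing theorem}\label{ss:van}

Let $U$ be a vector space and $K\subseteq\bigwedge^2U$ a subspace. The \emph{Koszul module}
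$\Kos(U,K)$ is the quotient of the free $\Sym(U)$-module $\bigwedge^2U\otimes\Sym(U)$ by the
submodule generated by $K$ and by the elements
\begin{equation}\label{eq:koszul}
(u_1\wedge u_2)\otimes u_3+(u_2\wedge u_3)\otimes u_1+(u_3\wedge u_1)\otimes u_2 .
\end{equation}
Its component $\Kos_q(U,K)$ is the image of $\bigwedge^2U\otimes\Sym^qU$. The following is the
only deep result that we use.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{AFPRW}}]\label{thm:AFPRW}
Let $m=\dim U\ge3$. Suppose that $K^\perp\subseteq\bigwedge^2U^*$ contains no nonzero
decomposable element $f\wedge g$. Then $\Kos_q(U,K)=0$ for all $q\ge m-3$, and
\[
\dim\Kos_q(U,K)\le\binom{m+q-1}{q}\frac{(m-2)(m-q-3)}{q+2}\qquad\text{for }0\le q\le m-4 .
\]
\end{theorem}

\begin{example}\label{ex:weyman}
Let $E\subseteq V$ be any plane. Let $U\subseteq R_1$ be the span of the tensors $[z]$ with
$z\in E$, so that $U\cong\Sym^aE$ has dimension $a+1$. Let $K$ be the span of the elements
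$[z]\wedge[y;z]$ with $y,z\in E$. We write $\Kos^a=\Kos(U,K)$. This is the Weyman module of
\cite{AFPRW}.

The hypothesis of Theorem \ref{thm:AFPRW} is satisfied. Indeed, the elements of $U^*$ are the
polynomials of degree $a$ on $E$. The condition $f\wedge g\in K^\perp$ says that
$f\,dg-g\,df=0$, which forces $f$ and $g$ to be proportional. Therefore
\begin{equation}\label{eq:green}
\Kos^a_q=0\qquad\text{for all }q\ge a-2 .
\end{equation}
It is from this vanishing that \cite{AFPRW} deduces Green's conjecture for general curves.
\end{example}

\subsection{From Koszul modules to the cokernel}

Keep the notation of Example \ref{ex:weyman}, and fix a nonzero alternating bilinear form
$\omega$ on $E$. Since $U\subseteq A_1$, the quotient $R/A$ is a module over $\Sym(U)$.

\begin{proposition}\label{prop:theta}
For each $w\in V$ there is a $\Sym(U)$-linear map $\theta_w\colon\Kos^a\to R/A$ such that
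\[
\theta_w\big(([z_1]\wedge[z_2])\otimes[z_3]\cdots[z_b]\big)
=\omega(z_1,z_2)\,[w^2z_3\cdots z_b\,;\,z_1\cdots z_b]
\]
for all $b\ge2$ and all $z_1,\dots,z_b\in E$.
\end{proposition}

\begin{proof}
The expression $\omega(z_1,z_2)[w^2;z_1z_2]$ is a polynomial function of $(z_1,z_2)\in E^2$.
It is homogeneous of degree $a$ in each variable, and it changes sign when the two are
exchanged. It therefore defines a linear map $\bigwedge^2U\to R_2$. Extend this map
$\Sym(U)$-linearly to $\bigwedge^2U\otimes\Sym(U)\to R$. By \eqref{eq:product}, the extension
is given by the formula in the statement. We have to see that it sends the relations of
$\Kos^a$ into $A$.

It suffices to consider the relations \eqref{eq:koszul} with $u_i=[z_i]$. The image of such
a relation is $[w^2y;z_1z_2z_3]$, where
\[
y=\omega(z_1,z_2)z_3+\omega(z_2,z_3)z_1+\omega(z_3,z_1)z_2 .
\]
The vector $y$ is an alternating trilinear function of three vectors in a plane, so it is zero.

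Next set $z_1=z$ and $z_2=z+\eps y$, and differentiate at $\eps=0$. This shows that the
generator $[z]\wedge[y;z]$ of $K$ is sent to $\omega(z,y)[w^2;z^2]$. The quadric
$z^2+\eps w^2$ is a product of two linear forms, so $[z^2+\eps w^2]\in A_2$ for every $\eps$.
Hence its derivative $[w^2;z^2]$ lies in $A_2$ too.
\end{proof}

\begin{lemma}\label{lem:coplanar}
Let $b\ge a$ and $w,z_1,\dots,z_b\in V$. Suppose that $z_1$ and $z_2$ are linearly independent,
and that at least $a-2$ of the vectors $z_3,\dots,z_b$ lie in their span. Then
\[
[w^2z_3\cdots z_b\,;\,z_1\cdots z_b]\in A_b .
\]
\end{lemma}

\begin{proof}
After renumbering, $z_1,\dots,z_a$ lie in the plane $E$ spanned by $z_1$ and $z_2$. By
\eqref{eq:green} the element $([z_1]\wedge[z_2])\otimes[z_3]\cdots[z_a]$ of $\Kos^a_{a-2}$ is
zero. Since $\omega(z_1,z_2)\ne0$, Proposition \ref{prop:theta} gives
$[w^2z_3\cdots z_a;z_1\cdots z_a]\in A_a$. Now multiply by $[z_{a+1}\cdots z_b]\in A_{b-a}$ and
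use \eqref{eq:product}.
\end{proof}

\section{Equations of small depth}\label{sec:small}

Throughout this section we put $D=\max(2,\,b-a+3)$. The goal is to prove that $I^{(d)}=0$ for
all $d<D$.

\subsection{Replacing two factors}

By \eqref{eq:tangent}, the differential of an equation vanishes on the forms obtained from a
product by replacing one factor. In small depth we may replace two.

\begin{lemma}\label{lem:two}
Let $T\in I^{(d)}$ with $d<D$, and let $P=z_1\cdots z_b$. Then
\[
dT_P\big(vv'\,P/(z_jz_k)\big)=0\qquad\text{for all }v,v'\in V\text{ and all }j\ne k .
\]
\end{lemma}

\begin{proof}
By symmetry and polarization, it is enough to prove that the polynomial
\[
H(w;z_1,\dots,z_b)=dT_{z_1\cdots z_b}(w^2z_3\cdots z_b)
\]
vanishes identically. It has the following properties.
\begin{enumerate}[(i)]
\item $H(g_sw;g_sz_1,\dots,g_sz_b)=s^dH(w;z_1,\dots,z_b)$, because $T$ has depth $d$.
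\item $H$ is a quadratic form in $w$. By \eqref{eq:tangent}, it does not change when a linear
combination of $z_1$ and $z_2$ is added to $w$.
\item If $b\ge a$, then $H$ vanishes under the hypotheses of Lemma \ref{lem:coplanar}.
\end{enumerate}

Fix $w,z_1,\dots,z_b$ such that the projections of $z_1$ and $z_2$ to $L$ are linearly
independent. This holds on a dense open set. Then $V=E\oplus W$, where $E$ is the span of $z_1$
and $z_2$, and we decompose accordingly
\[
w=w'+w'',\qquad z_j=z_j'+z_j''\quad(3\le j\le b).
\]
For every $s$, the vectors $g_sz_1$ and $g_sz_2$ are linearly independent, and their span
contains $g_sw'$ and all the $g_sz_j'$. Consider the polynomial
\[
F(s;u_3,\dots,u_b)=H\big(w'';\,g_sz_1,\,g_sz_2,\,g_sz_3'+u_3z_3'',\dots,g_sz_b'+u_bz_b''\big).
\]
We have $g_sw=g_sw'+sw''$ and $g_sz_j=g_sz_j'+sz_j''$. Hence (i) and (ii) give
\begin{equation}\label{eq:order}
s^dH(w;z_1,\dots,z_b)=s^2F(s;s,\dots,s).
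\end{equation}

If $b<a$, then $D=2$, and the right-hand side is divisible by $s^D$. Suppose now that $b\ge a$.
By (iii), $F$ becomes zero whenever $a-2$ of the variables $u_j$ are set to zero. So a monomial
of $F$ omits at most $a-3$ of these $b-2$ variables, that is, it involves at least $b-a+1$ of
them. The right-hand side of \eqref{eq:order} is then divisible by $s^{b-a+3}=s^D$. Since
$d<D$, in both cases $H(w;z_1,\dots,z_b)=0$.
\end{proof}

\subsection{An extra symmetry}\label{ss:lie}

For $X\in\End(S^b)$ and a polynomial $T$ on $S^b$, put
\[
(\partial_XT)(P)=dT_P(XP).
\]
These operators preserve the degree and satisfy $[\partial_X,\partial_Y]=-\partial_{[X,Y]}$.
If $X$ is the derivation induced by an endomorphism of $V$, then $\partial_XI\subseteq I$ by
\eqref{eq:tangent}.

Let $c_i=(b+1)^i$, so that the numbers $c\cdot\alpha=\sum_ic_i\alpha_i$ are distinct for
distinct monomials $e^\alpha$ of degree $b$. Let $t$ be the derivation of $\Sym(V)$ with
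$te_i=c_ie_i$. We denote by $\Theta\in\End(S^b)$ its square,
\[
\Theta e^\alpha=(c\cdot\alpha)^2e^\alpha .
\]
This operator is not induced by an endomorphism of $V$. Nevertheless we have the following.

\begin{lemma}\label{lem:theta}
If $d<D$, then $\partial_\Theta I^{(d)}\subseteq I^{(d)}$.
\end{lemma}

\begin{proof}
The operator $\partial_\Theta$ preserves depth, since $\Theta$ commutes with $g_s$. For
$P=z_1\cdots z_b$, the Leibniz rule gives
\[
\Theta P=\sum_j(t^2z_j)\,P/z_j+2\sum_{j<k}(tz_j)(tz_k)\,P/(z_jz_k).
\]
If $T\in I^{(d)}$, then $dT_P$ vanishes on the first sum by \eqref{eq:tangent}, and on the
second by Lemma \ref{lem:two}. Hence $\partial_\Theta T$ is an equation.
\end{proof}

\begin{proposition}\label{prop:vanish}
We have $I^{(d)}=0$ for all $d<D$.
\end{proposition}

\begin{proof}
Suppose otherwise, and take the smallest $d$ with $I^{(d)}\ne0$. Thus $d<D$. The space
\[
\mathfrak n=\{X\in\End(S^b):\partial_XI^{(d)}=0\}
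\]
is a Lie subalgebra of $\End(S^b)$. By Lemma \ref{lem:theta} it is stable under
$X\mapsto[\Theta,X]$. Let $E_{\beta,\alpha}$ be the matrix unit that sends $e^\alpha$ to
$e^\beta$, and let $\epsilon_1,\dots,\epsilon_n$ be the unit vectors of $\mathbb Z^n$.

Take $p\ge3$, and let $X$ be the derivation that sends $e_1$ to $e_p$ and kills the other basis
vectors,
\[
X=\sum_{\alpha:\ \alpha_1>0}\alpha_1\,E_{\alpha+\epsilon_p-\epsilon_1,\,\alpha}.
\]
The operator $\partial_X$ preserves $I$ and lowers depth by one. By the minimality of $d$ we have
$X\in\mathfrak n$. Now $E_{\alpha+\epsilon_p-\epsilon_1,\alpha}$ is an eigenvector of
$[\Theta,-]$, with eigenvalue
\[
(c\cdot\alpha+c_p-c_1)^2-(c\cdot\alpha)^2=(c_p-c_1)(2c\cdot\alpha+c_p-c_1).
\]
These eigenvalues are distinct for distinct $\alpha$. A subspace stable under a diagonalizable
operator contains the eigencomponents of each of its elements. Therefore
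\begin{equation}\label{eq:units}
E_{\alpha+\epsilon_p-\epsilon_1,\,\alpha}\in\mathfrak n\qquad
\text{whenever }p\ge3\text{ and }\alpha_1>0 .
\end{equation}

Let $e^\beta$ be any monomial of degree $b$ with $d(\beta)>0$, and put
$\alpha=(\beta_1+d(\beta),\beta_2,0,\dots,0)$. We can pass from $\alpha$ to $\beta$ in $d(\beta)$
steps, each of which moves one unit from the first coordinate to a coordinate $p\ge3$. The
exponent vectors visited are distinct. So the iterated commutator of the corresponding matrix
units \eqref{eq:units} is $E_{\beta,\alpha}$, and $E_{\beta,\alpha}\in\mathfrak n$. This means that
\[
P_\alpha\,\frac{\partial T}{\partial P_\beta}=0\qquad\text{for all }T\in I^{(d)} .
\]
Hence no $T\in I^{(d)}$ involves a coordinate of positive depth, that is, $T(P)=T(g_0P)$. But
$g_0P$ is a binary form, so it is a product of linear forms, and $T(g_0P)=0$. We conclude that
$I^{(d)}=0$, a contradiction.
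\end{proof}

\section{Plethysms and depth}\label{sec:main}

\subsection{The general case}

\begin{theorem}\label{thm:main}
If $\Sch_\lambda V$ occurs in the cokernel of $\varphi_{a,b}$, then
$\dep(\lambda)\ge\max(2,\,b-a+3)$.
\end{theorem}

\begin{proof}
This follows from Remark \ref{rk:weight} and Proposition \ref{prop:vanish}.
\end{proof}

\begin{corollary}\label{cor:foulkes}
Let $2\le a\le b$ and let $\lambda$ be a partition of $ab$. The map $\varphi_{a,b}$ is surjective
on the $\lambda$-isotypic component, and \textup{(F)} holds for $\lambda$, in each of the
following cases:
\begin{enumerate}[(i)]
\item $\lambda_3+\lambda_4+\dots\le b-a+2$;
\item $b\ge(\lambda_3+1)(a-2)$.
\end{enumerate}
Moreover, \textup{(F)} holds for all $a\le b$ if $\dep(\lambda)\le3$.
\end{corollary}

\begin{proof}
Take $\dim V$ at least the number of rows of $\lambda$. Case (i) is Theorem \ref{thm:main}. For
(ii) we may assume that $\Sch_\lambda V$ occurs in $R_b\subseteq(S^b)^{\otimes a}$. By the Pieri
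rule $\lambda$ then has at most $a$ rows, so $\dep(\lambda)\le\lambda_3(a-2)\le b-a+2$ and (i)
applies. For the last assertion, (F) is an equality if $b=a$, and (i) applies if $b>a$.
\end{proof}

\begin{example}
Take $a=10$ and $b=30$, well below the threshold $a(a-1)=90$. Corollary \ref{cor:foulkes} covers
every partition of $300$ with $\lambda_1+\lambda_2\ge278$, for instance $(150,128,10,7,5)$. This
partition has $150$ boxes below its first row, so it is also far from the stable range.
\end{example}

\subsection{Depth two}

In the first depth that Theorem \ref{thm:main} allows, the comparison of Proposition
\ref{prop:theta} is exact. We regard $\Kos^a$ as a representation of $\SL(L)$ by taking $E=L$.

\begin{theorem}\label{thm:two}
Let $\dim V\ge3$, and let $\lambda=(\lambda_1,\lambda_2,2)$ be a partition of $ab$. The
multiplicity of $\Sch_\lambda V$ in $\coker\varphi_{a,b}$ equals the multiplicity of
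$\Sym^{\lambda_1-\lambda_2}L$ in $\Kos^a_{b-2}$.
\end{theorem}

\begin{proof}
Since $\varphi_{a,b}$ is natural in $V$, we may take $n=3$. Put $w=e_3$. Let $C$ be the subspace
of $\coker\varphi_{a,b}$ on which $g_s$ acts by $s^2$, so that $C^*=I^{(2)}$. By Theorem
\ref{thm:main}, every constituent $\Sch_\mu V$ of the cokernel has $\mu_3\ge2$. It contributes to
$C$ only if $\mu_3=2$, and then it contributes $\Sym^{\mu_1-\mu_2}L$. It is therefore enough to
prove that the $\SL(L)$-equivariant map
\[
\theta_w\colon\Kos^a_{b-2}\longrightarrow C
\]
is an isomorphism.

Let us see first that it is surjective. Suppose that $T\in I^{(2)}$ vanishes on its image.
Because $T$ has depth two, we can write
\[
T(P+wG+w^2G'+\cdots)=B_P(G)+\ell_P(G'),
\]
where $P,G,G'$ are binary forms of degrees $b,b-1,b-2$, the function $B_P$ is quadratic, and
$\ell_P$ is linear. Let $P=z_1\cdots z_b$ have pairwise independent factors. By Lagrange
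interpolation, the forms $P/z_j$ span $\Sym^{b-1}L$ and the forms $P/(z_jz_k)$ span
$\Sym^{b-2}L$. Our assumption says that $\ell_P(P/(z_jz_k))=0$, so $\ell_P=0$. Evaluating $T$ on
the products $\prod_j(z_j+u_jw)$ now gives $B_P\big(\sum_ju_jP/z_j\big)=0$, so $B_P=0$. Such
forms $P$ are dense, and hence $T=0$.

If $b\ge a$, the source of $\theta_w$ is zero by \eqref{eq:green}, and we are done. For $b<a$ we
count dimensions. The eigenspaces of $g_s$ on $\Sym^aV$ with eigenvalues $1,s,s^2$ have
dimensions $a+1$, $a$ and $a-1$. So the $s^2$-eigenspace of $\Sym^b(\Sym^aV)$ has dimension
\[
N(a,b)=(a-1)\binom{a+b-1}{a}+\binom{a+1}{2}\binom{a+b-2}{a},
\]
and that of $\Sym^a(\Sym^bV)$ has dimension $N(b,a)$. Therefore
\[
\dim C\ \ge\ N(b,a)-N(a,b)=\binom{a+b-2}{b-2}\frac{(a-1)(a-b)}{b}.
\]
The last number is the upper bound of Theorem \ref{thm:AFPRW} for $m=a+1$ and $q=b-2$. Hence
the surjection $\theta_w$ is an isomorphism.
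\end{proof}

\begin{remark}
The proof shows that $C\ne0$ for $2\le b<a$, so Theorem \ref{thm:main} is sharp in that range.
It also shows that the use of \eqref{eq:green} is unavoidable: the surjectivity of
$\varphi_{a,a}$ on the shapes $(\lambda_1,\lambda_2,2)$ is the same statement as
$\Kos^a_{a-2}=0$. We do not know the optimal bound for general $b\ge a$.
\end{remark}

\begin{example}
For $a=3$ and $b=2$, the module $\Kos^3_0=\bigwedge^2U/K$ is one-dimensional. It corresponds to
$\lambda=(2,2,2)$, that is, to the determinant of a conic. For $a=4$ and $b=3$, the module
$\Kos^4_1$ has dimension $5$. This is the dimension of $\Sym^4L$, in agreement with the fact that
Brill's quartic equations for cubic forms have type $(7,3,2)$ \cite{Guan}.
\end{example}

\section{Relation with transversals}\label{sec:transversals}

We finish by translating the results back to set partitions. This also gives the statement for
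the kernel of $\varphi_{a,b}$.

\subsection{The transversality matrix}

Let $X$ be a set with $ab$ elements. Denote by $\Pi_{a,b}$ the set of its partitions into $a$
blocks of size $b$. We say that $\rho\in\Pi_{a,b}$ and $\kappa\in\Pi_{b,a}$ are
\emph{transversal} if each block of $\rho$ meets each block of $\kappa$ in exactly one element.
Equivalently, the two quotient maps exhibit $X$ as the product $\rho\times\kappa$. These are the
pullback squares over a point mentioned in the introduction. Define
\[
\tau_{a,b}\colon\C\Pi_{b,a}\longrightarrow\C\Pi_{a,b},\qquad
\kappa\longmapsto\sum_{\rho\text{ transversal to }\kappa}\rho .
\]

\begin{lemma}\label{lem:schurweyl}
Under Schur--Weyl duality, $\varphi_{a,b}$ corresponds to $\tau_{a,b}$ up to a nonzero scalar.
\end{lemma}

\begin{proof}
Let $V$ have basis $X$, and consider the weight space in which each basis vector occurs once. In
$\Sym^b(R_1)$ it has a basis indexed by the partitions $\kappa\in\Pi_{b,a}$, where a block stands
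for the sum of its $a!$ orderings, viewed as tensors. Multiplying these $b$ sums in $R$ amounts
to ordering every block of $\kappa$ and collecting the elements that occupy the same position.
The outcome is a partition $\rho$ transversal to $\kappa$, together with an ordering of its
blocks. Each such ordered partition arises exactly once.
\end{proof}

\subsection{Maximal rank}

\begin{theorem}\label{thm:maxrank}
Let $\lambda$ be a partition of $ab$ with $\dep(\lambda)\le|a-b|+2$. On the $\lambda$-isotypic
components, $\tau_{a,b}$ and $\varphi_{a,b}$ are surjective if $a\le b$ and injective if $a\ge b$.
\end{theorem}

\begin{proof}
Surjectivity follows from Theorem \ref{thm:main} and Lemma \ref{lem:schurweyl}. Transversality is
a symmetric relation, so $\tau_{a,b}$ is the transpose of $\tau_{b,a}$. Representations of the
symmetric group are self-dual, and hence $\ker\tau_{a,b}\cong\coker\tau_{b,a}$. This gives
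injectivity.
\end{proof}

\begin{corollary}
Let $2\le a\le b$, and let $\lambda=(\lambda_1,\lambda_2,2)$ be a partition of $ab$. Then
$\langle s_\lambda,\,h_b[h_a]-h_a[h_b]\rangle$ is the multiplicity of
$\Sym^{\lambda_1-\lambda_2}L$ in $\Kos^b_{a-2}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:maxrank}, $\varphi_{b,a}$ is injective on the $\lambda$-isotypic component.
The difference is therefore the multiplicity of $\Sch_\lambda V$ in its cokernel, which is given
by Theorem \ref{thm:two}.
\end{proof}

\end{document}
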